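\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pm}{Prym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Prym-affordable group actions]{Abelian varieties and Riemann surfaces with\\ Prym-affordable group action}
\author{Claude}
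\date{Autonomous unpublished manuscript}
\keywords{Abelian varieties, Prym varieties, group actions, rational representations}
\subjclass[2020]{14H40, 14H37, 14K02, 20C15}

\begin{abstract}
Carocca, Reyes-Carocca and Rodr\'iguez proved that the nontrivial factors in the group algebra and isotypical decompositions of an abelian variety with a generalized quaternion group action are Prym varieties. For each of the two decompositions, we determine all finite groups with this property. For the group algebra decomposition, they are the groups in which every element has prime power order and every non-abelian composition factor is the alternating group of degree five. Every other finite group acts on a Jacobian having a factor no power of which is isogenous to the Prym variety of an intermediate covering. For the isotypical decomposition, they are the groups in which every element has prime power order and the rational irreducible representations are determined by their kernels.
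\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A finite group acting on a complex abelian variety cuts it, up to isogeny, into pieces indexed by the rational irreducible representations of the group. These pieces are images of idempotents, and their construction gives no geometric description of them. For the Jacobian of a compact Riemann surface, one hopes to recognize each piece as the Prym variety of a covering between two quotients of the surface.

Carocca, Reyes-Carocca and Rodr\'iguez \cite[Theorem 1]{CRR} obtained such a description for the generalized quaternion groups, both for the group algebra decomposition and for the isotypical decomposition. They also remarked that it is not available for arbitrary groups. In this article we find, for each of the two decompositions, all the finite groups for which it is available.

Throughout, $G$ is a finite group and $W$ is a rational irreducible representation of it. We write $\Alt_n$ and $\Sym_n$ for the alternating and symmetric groups, and we count $1$ as a prime power. Riemann surfaces with $G$-action are compact, of genus at least two, and the action on them is faithful.

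\subsection{Group algebra decompositions}
Let $A$ be an abelian variety with $G$-action. Lange and Recillas \cite{LR} constructed isogenies
$$A\sim \prod_W A_W \qquad\text{and}\qquad A\sim \prod_W B_W^{n_W},$$
where $A_W\sim B_W^{n_W}$ and $n_W$ is the multiplicity of $W$ in $\QQ[G]$. They are the \emph{isotypical} and the \emph{group algebra} decompositions of $A$.

For a subgroup $H$ of $G$, let $\rho_H$ be the permutation representation on $G/H$, let $p_H=\frac1{|H|}\sum_{h\in H}h$, and let $A_H\subseteq A$ be the image of $p_H$. The factor attached to the trivial representation is $A_G$. If $H\leqslant K$, the image of $p_H-p_K$ is a complement of $A_K$ in $A_H$, denoted by $\Pm(A_H/A_K)$. When $A$ is the Jacobian $JS$ of a Riemann surface $S$, this subvariety is isogenous to the Prym variety $\Pm(S_H\to S_K)$ of the \emph{intermediate covering} $S_H\to S_K$, where $S_H=S/H$.

Following \cite{Mor} and \cite{AR}, we call $G$ \emph{Prym-affordable} if, for every Riemann surface $S$ with $G$-action and every nontrivial $W$, the factor $B_W$ of $JS$ is isogenous to the Prym variety of an intermediate covering.

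This property has so far been studied one family of groups at a time. The decompositions for $\Sym_4$, $\Alt_5$ and some other small groups are worked out in \cite{LR}, and the property fails for $\Sym_5$; see \cite{Mor5}. After \cite{CRR}, Moraga \cite{Mor} settled the affine groups $\mathrm{Aff}(\FF_q)$, and Alvarado-Seguel and Reyes-Carocca \cite[Theorem 8]{AR} proved that the dihedral group of order $2n$ is Prym-affordable exactly when $n$ is a prime power. On the algebraic side, condition (2) below is known for $p$-groups: it is the sharp form, due to Ford \cite{Ford} and Bouc \cite{Bouc}, of a theorem of Ritter \cite{Rit} and Segal \cite{Seg}.

Our main result covers all finite groups.

\begin{theo}\label{main}
Let $G$ be a finite group and fix an integer $\gamma\geqslant0$. Then the five conditions below are equivalent.
\begin{enumerate}
\item Every element of $G$ has prime power order, and every non-abelian composition factor of $G$ is isomorphic to $\Alt_5$.
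\item For every nontrivial $W$ there are subgroups $H_W<K_W$ with $\rho_{H_W}\simeq\rho_{K_W}\oplus W$.
\item For every abelian variety $A$ with $G$-action and every nontrivial $W$, the factor $B_W$ is isogenous to $\Pm(A_H/A_K)$ for some $H\leqslant K$.
\item $G$ is Prym-affordable.
\item For every Riemann surface $S$ with $G$-action such that $S_G$ has genus $\gamma$, and every nontrivial $W$, some positive power of the factor $B_W$ of $JS$ is isogenous to the Prym variety of an intermediate covering.
\end{enumerate}
When they hold, every abelian variety $A$ with $G$-action has the group algebra decomposition
$$A\sim A_G\times\prod_{W\neq1}\Pm(A_{H_W}/A_{K_W})^{n_W}.$$
Each index $[K_W:H_W]$ can be taken to be a prime or six, and a prime if $G$ is solvable.
\end{theo}

Thus a solvable group is Prym-affordable if and only if all its elements have prime power order. The groups with this last property are known, by work begun by Higman \cite{Hig} and Suzuki \cite{Suz}; the complete list is \cite[Theorem 1.7]{CM}. Keeping the members of that list allowed by (1), we obtain the following.

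\begin{coro}
The Prym-affordable groups are precisely:
\begin{enumerate}
\item the $p$-groups;
\item the Frobenius and $2$-Frobenius groups whose order has exactly two prime divisors;
\item the groups $G$ such that $G/O_2(G)\cong \mathrm{SL}_2(4)\cong\Alt_5$ and $O_2(G)$ is a direct sum of $k\geqslant0$ copies of the natural module $\FF_4^2$.
\end{enumerate}
\end{coro}

The criteria for dihedral and affine groups are special cases. We also see that a nilpotent group is Prym-affordable only if it is a $p$-group, a dicyclic group only if it is generalized quaternion, and a non-abelian simple group only if it is $\Alt_5$. Moreover, the property passes to subgroups, which is not apparent from its definition.

\subsection{Jacobian varieties}
The isogenies in Theorem \ref{main} are not assumed to be compatible with the action, and the subgroups in (3), (4) and (5) may depend on the variety. The next result shows that, on a suitable surface, the obstruction is already visible in the dimensions.

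\begin{prop}\label{test}
Let $G\ne1$ be a finite group and let $\gamma\geqslant0$. There is a Riemann surface $S$ with $G$-action, with $S_G$ of genus $\gamma$, such that
$$\dim\Pm(S_H\to S_K)=m\dim B_W\quad\Longrightarrow\quad\rho_H\simeq\rho_K\oplus mW$$
for all subgroups $H\leqslant K$, all nontrivial $W$ and all integers $m\geqslant1$.
\end{prop}

\subsection{Isotypical decompositions}
The other half of \cite[Theorem 1]{CRR} says that, for a generalized quaternion group, the factors $A_W$ are Prym varieties too. Its exact range of validity is as follows.

\begin{theo}\label{iso}
Let $G$ be a finite group and fix an integer $\gamma\geqslant0$. Then the three conditions below are equivalent.
\begin{enumerate}
\item Every element of $G$ has prime power order, and non-equivalent rational irreducible representations of $G$ have distinct kernels.
\item For every nontrivial $W$ there are normal subgroups $H<K$ of $G$ such that $A_W=\Pm(A_H/A_K)$ for every abelian variety $A$ with $G$-action.
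\item For every Riemann surface $S$ with $G$-action such that $S_G$ has genus $\gamma$, and every nontrivial $W$, the factor $(JS)_W$ is isogenous to the Prym variety of an intermediate covering.
\end{enumerate}
When they hold, $G$ is a $p$-group or a solvable Frobenius group. One can take $H=\ker W$, and $K/H$ is then the only minimal normal subgroup of $G/H$.
\end{theo}

For instance, the generalized quaternion groups and $\Alt_4$ satisfy the conditions of both theorems, whereas $\Sym_4$ and $\Alt_5$ satisfy only those of Theorem \ref{main}.

\subsection{Simple groups}
Let $\theta$ be a complex irreducible character of $G$. We call a pair of subgroups $H<K$ a \emph{$\theta$-pair} if every irreducible constituent of $\rho_H-\rho_K$ is conjugate to $\theta$ under $\Aut(G)\times\Gal(\overline{\QQ}/\QQ)$. The role of $\Alt_5$ in Theorem \ref{main} comes from the following result.

\begin{theo}\label{simple}
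Every non-abelian finite simple group other than $\Alt_5$ has a nontrivial complex irreducible character $\theta$ admitting no $\theta$-pair.
\end{theo}

The proof uses the classification of finite simple groups and, for some individual groups, data from \cite{Atlas} and \cite{Wil}. Theorem \ref{simple} is needed only for the implication $(5)\Rightarrow(1)$ of Theorem \ref{main}, and only for non-solvable groups.

The closest earlier work on this point is that of Le, Moori and Tong-Viet \cite{LMT} on irreducible characters having a multiple induced from a proper subgroup. Using results on maximal subgroups, they show that the Steinberg character has no such multiple, apart from some exceptions. We use the Steinberg character for the same purpose in \S\ref{high}, where we prove what we need by a direct argument with parabolic subgroups.

\medskip

Section \ref{pre} contains background material and an elementary lemma. Proposition \ref{test} and Theorems \ref{main}, \ref{iso} and \ref{simple} are then proved in this order. The last proof is independent of the other three.

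\section{Preliminaries}\label{pre}

We often identify a representation with its character. The subspace of a module $M$ fixed by a subgroup $L$ is $M^L$, and $\rho_1$ is the regular representation. Standard facts on finite groups and their characters can be found in \cite{Gor}, \cite{Hup}, \cite{Isa} and \cite{Ser}.

\subsection{Idempotents and abelian subvarieties}\label{idem}
Let $A$ be an abelian variety with $G$-action. An idempotent $f\in\QQ[G]$ defines an abelian subvariety $fA$, the image of any integral multiple of $f$ that lies in $\mathbb Z[G]\setminus\{0\}$ (with $0A=0$). The factor $A_W$ is $e_WA$, where $e_W$ is the primitive central idempotent of $W$. The factor $B_W$ is $fA$ for any idempotent $f$ with $\QQ[G]f\simeq W$, and its isogeny class does not depend on this choice; see \cite{LR} and \cite{CR}. Since $H_1(fA,\QQ)=fH_1(A,\QQ)$, we have
\begin{equation}\label{dim}
\dim fA=\tfrac12\langle\QQ[G]f,H_1(A,\QQ)\rangle_G .
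\end{equation}

We shall use two facts from \cite[\S13.1]{Ser}. First, the characters $\chi_W$ of the rational irreducible representations form an orthogonal basis of the space of class functions $\phi$ such that $\phi(x)=\phi(y)$ whenever $\langle x\rangle=\langle y\rangle$. Second, the characters $\rho_C$ with $C$ cyclic span the same space (Artin's theorem).

\subsection{The module of a pair of subgroups}
For $H\leqslant K\leqslant G$, let $\Omega=K/H$ and let $U$ be the $K$-module of vectors in $\QQ[\Omega]$ with coefficient sum zero. We set
$$M_G(H,K)=\Ind_K^GU\simeq\QQ[G](p_H-p_K),$$
and we drop the subscript when the group is clear. The character of this module is $\rho_H-\rho_K$.

\begin{lemm}\label{basic}
Let $H<K\leqslant G$ and $M=M(H,K)$.
\begin{enumerate}
\item[(a)] $K$ meets every conjugacy class on which the character of $M$ is nonzero.
\item[(b)] The kernel of $M$ is contained in $H$.
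\item[(c)] If $L\leqslant G$ and $M^L=0$, then $K\cap L$ is transitive on $\Omega$. In particular, $[K:H]$ divides $|L|$, and $M_L(H\cap L,K\cap L)$ is a nonzero summand of $M|_L$.
\item[(d)] If $R\trianglelefteq P\leqslant G$, then $\Ind_{(K\cap P)R}^{P}(U^{K\cap R})$, with $R$ acting trivially, is a summand of the $P$-module $M^R$.
\item[(e)] If $R\trianglelefteq P\leqslant G$, the group $P/R$ is abelian and $M^R\neq0$, then $M^R$ contains a linear character of $P/R$ of prime power order.
\item[(f)] If $K=G$ and the character of $M$ is $m\Theta$, with $m$ a positive integer and $\Theta$ integer-valued, then $m=1$ and $[G:H]=1+\Theta(1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from the formula for an induced character. An element acting trivially on $M$ preserves $U$, so it lies in $K$; it then acts trivially on $\Omega$. This proves (b).

By Mackey's formula, $\Ind_{K\cap L}^LU$ is a summand of $M|_L$. If $M^L=0$, then $U^{K\cap L}=0$, which means that $K\cap L$ is transitive on $\Omega$. Thus $\Omega\cong(K\cap L)/(H\cap L)$, and (c) follows. Taking $L=P$ in Mackey's formula and passing to $R$-fixed vectors gives (d). It also shows that $M^R$ is a direct sum of modules as in (d), attached to conjugates of the pair $(H,K)$.

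For (e), we may therefore assume $U^{K\cap R}\ne0$. Let $T_0$ be the image of $K\cap P$ in $P/R$. Then $1\oplus U^{K\cap R}$ is the permutation module of $T_0$ on the set of $(K\cap R)$-orbits in $\Omega$. If this action is intransitive, $U^{K\cap R}$ contains the trivial character. Otherwise it contains all nontrivial characters of a nontrivial quotient of $T_0$, and so one of prime order. In both cases this character extends to a character of $P/R$ of prime power order, which occurs in the induced module.

Finally, some element of $G$ has no fixed point on $G/H$. There $m\Theta$ takes the value $-1$, which proves (f).
\end{proof}

\subsection{Groups of Lie type}\label{lie}
Let $G$ be a simple group of Lie type in characteristic $p$, other than $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. Its \emph{rank} is that of its $BN$-pair. We write $B=V\rtimes T$ for a Borel subgroup, where $V$ is a Sylow $p$-subgroup. A parabolic subgroup is \emph{minimal} if it is minimal among those properly containing a Borel subgroup.

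The Steinberg character $\St$ is irreducible, rational-valued and $\Aut(G)$-invariant. It has degree $|V|$ and vanishes on nontrivial $p$-elements. If $P$ is a parabolic subgroup and $R=O_p(P)$, then
\begin{equation}\label{hc}
\St^{R}\simeq\St_{P/R}.
\end{equation}
The right-hand side is trivial for $P=B$, and is $\Ind_B^P1-1$ for $P\supset B$ minimal. See \cite[Chapter 6]{Car}.

Guralnick \cite[Theorem 1]{Gur} proved that a proper subgroup of prime power index in a non-abelian simple group occurs only in the following cases: $\Alt_n$ with index $n$; $\PSL_n(q)$ with index $(q^n-1)/(q-1)$; $\PSL_2(11)$ and $M_{11}$ with index $11$; $M_{23}$ with index $23$; and $\PSU_4(2)$ with index $27$. Taking the exceptional isomorphisms into account, we obtain:

\begin{lemm}\label{gur}
If $G$ is as above and has a proper subgroup whose index is a power of the characteristic $p$, then $G$ is $\PSL_2(p)$ with $p\in\{5,7,11\}$ and the index is $p$, or $G$ is $\PSL_3(2)$ or $\PSL_4(2)$ with $p=2$, or $G$ is $\PSp_4(3)$ with $p=3$.
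\end{lemm}

\section{Proof of Proposition \ref{test}}

Let $C_i=\langle c_i\rangle$, for $1\leqslant i\leqslant s$, represent the conjugacy classes of nontrivial cyclic subgroups of $G$. The subgroup generated by the $c_i$ meets every conjugacy class, so it equals $G$.

Take an integer $\tau\geqslant\max(\gamma,2|G|)$ and a vector $t\in\{\tau,\ldots,2\tau\}^s$. Consider the generating vector whose $2\gamma$ hyperbolic entries are trivial and whose elliptic entries are $t_i$ pairs $(c_i,c_i^{-1})$ for each $i$. Riemann's existence theorem provides a connected $G$-covering $S_t$ of a surface of genus $\gamma$ with this monodromy. Lifting a triangulation of the base whose vertices include the branch values, we obtain the usual formula (see also \cite{Roj})
$$H_1(S_t,\QQ)=2\rho_G+(2\gamma-2)\rho_1+\sum_i2t_i(\rho_1-\rho_{C_i}).$$
For a virtual rational representation $D$ orthogonal to the trivial one, put
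$$\delta_t(D)=(\gamma-1)\dim D+\sum_it_i(\dim D-\dim D^{C_i}).$$
By \eqref{dim}, the factor $B_W$ of $JS_t$ has dimension $\delta_t(W)$ for nontrivial $W$, and the Prym variety attached to $H\leqslant K$ has dimension $\delta_t(M(H,K))$.

If $D\ne0$, the affine function $t\mapsto\delta_t(D)$ is not constant. Otherwise $D-(\dim D)\rho_G$ would be orthogonal to $\rho_C$ for every cyclic $C$. It would then vanish by Artin's theorem, and so would $D$.

For nontrivial $W$ we have
$$\delta_t(W)\geqslant\tau-|G|\geqslant\tau/2\qquad\text{and}\qquad\delta_t(M(H,K))\leqslant|G|(\gamma+2s\tau)\leqslant3s|G|\tau .$$
In particular $S_t$ has genus at least two. Moreover, the equality $\delta_t(M(H,K))=m\delta_t(W)$ forces $m\leqslant6s|G|$.

Hence the vectors $t$ for which the proposition fails lie on finitely many affine hyperplanes $\delta_t(M(H,K)-mW)=0$, whose number is independent of $\tau$. Each of them contains at most $(\tau+1)^{s-1}$ of the $(\tau+1)^s$ vectors considered. For large $\tau$, some $t$ avoids them all. \qed

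\section{Proof of Theorem \ref{main}}

If (2) holds, then $\QQ[G](p_{H_W}-p_{K_W})\simeq W$. By \S\ref{idem}, we can take $B_W=\Pm(A_{H_W}/A_{K_W})$. This gives (3) and the displayed decomposition. The implications $(3)\Rightarrow(4)\Rightarrow(5)$ are immediate, so two implications remain.

\subsection{Proof of $(1)\Rightarrow(2)$}
We follow the reduction that Roquette \cite{Roq} used for $p$-groups. Condition (1) passes to subgroups and quotients. We argue by induction on $|G|$, proving the assertion on the index at the same time.

Let $W$ be nontrivial. By induction we may assume that it is faithful. If $W=\Ind_L^GW'$ with $L<G$ and $W'$ rational, then $W'$ is irreducible and nontrivial. By induction $W'\simeq M_L(H,K)$, and so $W\simeq M_G(H,K)$.

We may thus assume that $W$ is not induced in this way. By Clifford's theorem its restriction to each normal subgroup is isotypic. An abelian group with a faithful rational irreducible representation is cyclic, and therefore
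\begin{equation}\label{cyc}
\text{every abelian normal subgroup of $G$ is cyclic.}
\end{equation}
Let $Z$ be a minimal normal subgroup of $G$.

\smallskip
{\bf Case A.} Suppose that $Z$ is non-abelian, so that $Z\cong\Alt_5^k$. A nontrivial element centralizing a copy of $\Alt_5$ would give an element whose order is not a prime power. Hence $k=1$ and $C_G(Z)=1$. As $\Sym_5$ has elements of order six, $G=\Alt_5$. Its nontrivial rational irreducible representations have degrees $4$, $5$ and $6$, and they are
$$M(\Alt_4,\Alt_5),\qquad M(D,\Alt_5)\qquad\text{and}\qquad M(C,D),$$
where $C$ is a subgroup of order five and $D$ is its normalizer. The indices are $5$, $6$ and $2$.

\smallskip
{\bf Case B.} Suppose that $Z$ is abelian. By \eqref{cyc} it has prime order $p$. By (1), $P=C_G(Z)$ is a normal $p$-subgroup, and $G/P$ is cyclic of order dividing $p-1$.

We claim that $G$ has a cyclic normal $p$-subgroup $C\geqslant Z$ with $C_G(C)=C$, and that $C$ has a complement unless $G$ is generalized quaternion.

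If $p=2$, then $G=P$. By \eqref{cyc} and \cite[Theorem 5.4.10]{Gor}, $G$ is cyclic, dihedral, semidihedral or generalized quaternion, and it is not the Klein four-group. The claim is then clear.

Let $p$ be odd. The chief factors of $G$ inside $P$ are irreducible $\FF_p[G/P]$-modules, so they have order $p$. Let $C$ be maximal among the cyclic normal subgroups of $G$ with $Z\leqslant C\leqslant P$. If $C\ne P$, there is a non-cyclic subgroup $C_1\leqslant P$, normal in $G$, which contains $C$ with index $p$. By \cite[Theorems 5.4.3 and 5.4.4]{Gor}, the elements of order dividing $p$ in $C_1$ form a characteristic elementary abelian subgroup of order $p^2$. This contradicts \eqref{cyc}. Thus $C=P$, and the claim follows from the Schur--Zassenhaus theorem.

As $C_G(C)=C$, the faithful linear characters of $C$ induce irreducibly to $G$. They are Galois conjugate, so $W$ is the only rational irreducible representation of $G$ on which $Z$ acts nontrivially.

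If $H$ is a complement of $C$, then $M(H,HZ)\simeq\QQ[G]p_H(1-p_Z)$ has no nonzero $Z$-fixed vector, and hence is a multiple of $W$. Its dimension is $|C|-|C|/p$, which is the number of faithful linear characters of $C$ and so is at most $\dim W$. Therefore $W\simeq M(H,HZ)$.

If $G$ is generalized quaternion, its faithful complex irreducible characters have Schur index two, and $W\simeq M(1,Z)$, as in \cite{CRR}. In both cases the index is $p$. \qed

\subsection{Proof of $(5)\Rightarrow(1)$}
We may assume $G\neq1$. Applying (5) to the surface of Proposition \ref{test}, we obtain:
\begin{equation}\label{P}
\text{every nontrivial $W$ has a positive multiple of the form $M(H,K)$.}
\end{equation}
By Lemma \ref{basic}(b), this property passes to quotients. We prove by induction on $|G|$ that it implies (1).

\smallskip
{\bf Case A.} Suppose that $G$ has a normal $p$-subgroup $N\ne1$. Let $g\ne1$ be a $p'$-element of $G$. We shall prove that $C_N(g)=1$.

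Let $W$ be nontrivial on $N$, so that $W^N=0$, and write $mW\simeq M(H,K)$. By Lemma \ref{basic}(c), the normal $p$-subgroup $K\cap N$ of $K$ is transitive on $\Omega$. Let $k\in K$ be a $p'$-element. A point stabilizer in the solvable group $\langle k\rangle(K\cap N)$ has $p$-power index, so by Hall's theorem it contains a conjugate of $\langle k\rangle$. Thus $k$ fixes a point of $\Omega$, and the character of $U$ is non-negative at $k$. Inducing to $G$, we conclude that $\chi_W(g)\geqslant0$.

On the other hand, $g\notin N$, and so
$$\sum_{W^N=0}n_W\chi_W(g)=\rho_1(g)-\rho_N(g)=0 .$$
Hence $\chi_W(g)=0$ whenever $W^N=0$.

Let $\phi$ be the characteristic function of the set of generators of conjugates of $\langle g\rangle$. It is orthogonal to every $\chi_W$ with $W^N=0$. By \S\ref{idem}, it is then a linear combination of characters of $G/N$, and so it is constant on $gN$. All elements of $gN$ therefore have the same order as $g$. This gives $C_N(g)=1$.

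By induction $G/N$ satisfies (1), so the composition factors of $G$ are as required. Suppose that the order of $z\in G$ is a product of two distinct primes. Its image in $G/N$ has prime power order, so $\langle z\rangle\cap N\ne1$. But $\langle z\rangle$ also contains a nontrivial $p'$-element, which then centralizes a nontrivial element of $N$. This contradiction shows that $G$ satisfies (1).

\smallskip
{\bf Case B.} Suppose that all minimal normal subgroups of $G$ are non-abelian. Let $N=L_1\times\cdots\times L_k$ be one of them, where the $L_i$ are copies of a simple group $L$.

Let $\theta$ be a nontrivial irreducible character of $L$, and choose $W$ whose restriction to $N$ contains $\theta\times\cdots\times\theta$. By Clifford's theorem, every complex irreducible constituent of $W|_{L_1}$ is conjugate to $\theta$ under $\Aut(L)\times\Gal(\overline\QQ/\QQ)$. In particular $W^{L_1}=0$. If $mW\simeq M(H,K)$, then Lemma \ref{basic}(c) shows that $(H\cap L_1,K\cap L_1)$ is a $\theta$-pair of $L_1$. As $\theta$ was arbitrary, Theorem \ref{simple} gives $L\cong\Alt_5$.

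The socle $E$ of $G$ is thus isomorphic to $\Alt_5^j$ for some $j\geqslant1$. By \eqref{P} and Lemma \ref{basic}(c), no $W$ satisfies $W^{Y}=W^{Y'}=0$ for two subgroups $Y,Y'$ of coprime orders.

Let $\alpha$ and $\beta$ be irreducible characters of $\Alt_5$ of degrees $4$ and $3$. A Sylow $5$-subgroup fixes no nonzero vector of $\alpha$, and a Sylow $2$-subgroup fixes none of $\beta$. If $j\geqslant2$, take $W$ lying over $\alpha\times\beta\times1\times\cdots\times1$. By Clifford's theorem, $W$ has no nonzero fixed vector under a Sylow $5$-subgroup of $E$, nor under a Sylow $2$-subgroup of $E$. This is impossible.

Hence $j=1$, and $G$ is $\Alt_5$ or $\Sym_5$. The standard representation of $\Sym_5$ twisted by the sign has no nonzero fixed vector under a subgroup of order five, nor under $\Sym_3$. So $G=\Alt_5$, which satisfies (1). \qed

\section{Proof of Theorem \ref{iso}}

We may assume $G\ne1$. We say that $G$ \emph{has distinct kernels} if non-equivalent rational irreducible representations of $G$ have distinct kernels. This property passes to quotients.

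\begin{lemm}\label{ker}
Suppose that $G$ has distinct kernels. If $G$ has only one minimal normal subgroup $N$, then exactly one $W$ is nontrivial on $N$; it satisfies $e_W=1-p_N$, and $\chi_W$ vanishes outside $N$. In any case, $G$ is solvable.
\end{lemm}

\begin{proof}
If $N$ is the only minimal normal subgroup, every $W$ that is nontrivial on $N$ is faithful, so there is just one. Thus $e_W=1-p_N$ and $n_W\chi_W=\rho_1-\rho_N$. By Clifford's theorem, the nontrivial irreducible characters of $N$ all have the same degree. This degree divides both $|N|$ and $|N|-1$, so $N$ is abelian.

If a group $G$ with distinct kernels had a non-abelian chief factor $X$, then $G/C_G(X)$ would have a unique minimal normal subgroup, isomorphic to $X$. We have just excluded this.
\end{proof}

The implication $(2)\Rightarrow(3)$ is clear.

\smallskip
$(3)\Rightarrow(1)$. Let $W$ be nontrivial. Proposition \ref{test} provides $H<K$ with $M(H,K)\simeq n_WW$. Then $\QQ[G](p_H-p_K)=\QQ[G]e_W$, and so $p_H-p_K=e_W$. This central element has support $K$, and its coefficients are positive exactly on $H$. Hence $H$ and $K$ are normal, and $H=\ker W$ by Lemma \ref{basic}(b).

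If $W'$ also has kernel $H$, then $W'^K=0$. So $e_W=p_H-p_K$ acts as the identity on $W'$, and $W'\simeq W$. Thus $G$ has distinct kernels, and it is solvable by Lemma \ref{ker}. It satisfies condition (5) of Theorem \ref{main}, so its elements have prime power order.

\smallskip
$(1)\Rightarrow(2)$. By Lemma \ref{ker}, $G$ is solvable. Choose a prime $p$ with $P=O_p(G)\ne1$. We first show that either $G=P$ or $G$ is a Frobenius group with kernel $P$.

Suppose that $G\ne P$. Let $\bar P=P/P_0$ be a chief factor of $G$, and put $\bar G=G/P_0$. By the condition on element orders, $C_{\bar G}(\bar P)$ is a normal $p$-subgroup of $\bar G$, so it equals $\bar P$. A self-centralizing minimal normal subgroup of a solvable group is its only minimal normal subgroup, and it has a complement. Let $F$ be a complement of $\bar P$ in $\bar G$.

The module $M_{\bar G}(F,\bar G)$ has no nonzero $\bar P$-fixed vector, so by Lemma \ref{ker} its character vanishes outside $\bar P$. Each nontrivial element of $F$ therefore fixes exactly one point of $\bar G/F$, and $|F|$ divides $|\bar P|-1$. Thus $P$ is a Sylow subgroup, and $G=P\rtimes Q$ for a $p'$-group $Q$. By the condition on element orders, $Q$ acts fixed point freely on $P$, as claimed.

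Now let $W$ be nontrivial. Passing to $G/\ker W$, we may assume that $W$ is faithful. By Lemma \ref{ker}, it suffices to prove that $G$ has only one minimal normal subgroup. If $G$ is a $p$-group, this holds because its center is cyclic.

Otherwise $G=P\rtimes Q$ as above, with $Q\ne1$. The socle $E$ of $G$ is an elementary abelian subgroup of the center of $P$. Its character group $X$ is a semisimple $\FF_p[Q]$-module on which $Q$ acts fixed point freely. We must prove that $X$ is irreducible.

An irreducible character of $G$ lying over $\lambda\in X$ is faithful if and only if $\lambda$ generates the module $X$. As $W$ is the only faithful rational irreducible representation, the generators of $X$ form a single nonempty orbit of $Q\times\FF_p^\times$.

Suppose that $X=X_1\oplus X_2$, with $X_1\ne0$ and $X_2$ irreducible, and let $(\lambda_1,\lambda_2)$ be a generator. For $\mu\in X_2$, the submodule generated by $(\lambda_1,\mu)$ is either $X$ or the graph of a homomorphism $X_1\to X_2$. So the set $\Lambda$ of those $\mu$ for which $(\lambda_1,\mu)$ generates $X$ is the complement of the proper subspace $\Hom_Q(X_1,X_2)\lambda_1$.

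The stabilizer $\Sigma$ of $\lambda_1$ in $Q\times\FF_p^\times$ is transitive on $\Lambda$. It embeds in $\FF_p^\times$ by the second projection, since $\lambda_1\neq0$. Therefore
$$p-1\geqslant|\Sigma|\geqslant|\Lambda|\geqslant|X_2|(1-1/p)\geqslant p-1 .$$
Hence $|X_2|=p$, and $\Sigma\cong\FF_p^\times$ acts regularly on $\Lambda$. Since $Q\ne1$ acts faithfully on $X_2$, the prime $p$ is odd. The involution of $\Sigma$ then has the form $(g,-1)$, with $g$ an involution of $Q$. Being fixed point free, $g$ acts on $X$ as $-1$. So $(g,-1)$ acts trivially on $\Lambda$, contradicting regularity. \qed

\section{Proof of Theorem \ref{simple}}

We go through the classification of finite simple groups. In each case we choose $\theta$, assume that $(H,K)$ is a $\theta$-pair, and derive a contradiction. We keep the notation $M$, $\Omega$ and $U$ of Lemma \ref{basic}.

The groups $\Alt_6\cong B_2(2)'$, $\PSL_3(2)$, ${}^2G_2(3)'$, $G_2(2)'$, $\PSL_4(2)$ and $\PSp_4(3)$ are treated as $\PSL_2(9)$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSU_3(3)$, $\Alt_8$ and $\PSU_4(2)$ respectively. The Tits group is treated with the sporadic groups.

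\subsection{Alternating groups}
Let $G=\Alt_n$ with $n\geqslant7$, and let $\theta$ be the character of the exterior square of the standard representation. It is irreducible, rational-valued and $\Aut(G)$-invariant, so $M$ affords a multiple of $\theta$. If $g$ has $f$ fixed points and $c$ cycles of length two, then
$$\theta(g)=\tfrac12(f-1)(f-2)-c .$$

By Lemma \ref{basic}(a), $K$ contains an $n$-cycle if $n$ is odd, and elements of cycle types $(n-3,3)$ and $(n-4,4)$ if $n$ is even. Hence $K$ is transitive. It also contains an $\ell$-cycle for every odd prime $\ell\leqslant n-3$. If $n\geqslant8$, Bertrand's postulate gives such a prime with $\ell>n/2$, so $K$ is primitive. For $n=7$ it is primitive because the degree is prime. Since $K$ contains a $3$-cycle, Jordan's theorem gives $K=G$.

By Lemma \ref{basic}(f), $1+\theta$ is a transitive permutation character. For $n=7$ its degree is $16$, which does not divide $|G|$. For $n\geqslant8$ it takes the value $-1$ on the cycle type $(n-5,2,2,1)$ if $n$ is even, and on $(n-6,2,2,1,1)$ if $n$ is odd. This is impossible.

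\subsection{Groups of Lie type of rank one}
These are $\PSL_2(q)$ with $q\geqslant7$, $\PSU_3(q)$ with $q\geqslant3$, $\Sz(q)$ with $q\geqslant8$, and ${}^2G_2(q)$ with $q\geqslant27$. The group $T$ is cyclic, of order
$$\frac{q-1}{\gcd(2,q-1)},\qquad\frac{q^2-1}{\gcd(3,q+1)},\qquad q-1,\qquad q-1$$
respectively. There are $|V|+1$ Sylow $p$-subgroups, and any two of them intersect trivially.

\smallskip
{\bf Case A.} Suppose that $|T|$ is not a prime power. Let $\lambda$ be a faithful linear character of $T=B/V$, and let $\theta$ be a constituent of $\Ind_B^G\lambda$. By the Bruhat decomposition, the $T$-module $\theta^V$ is nonzero and is contained in $\lambda\oplus\lambda^w$, where $w$ is the nontrivial element of the Weyl group. So it consists of faithful characters of $T$. The same holds for the conjugates of $\theta$, and hence for $M$. This contradicts Lemma \ref{basic}(e).

\smallskip
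{\bf Case B.} Suppose that $|T|$ is a prime power. This excludes ${}^2G_2(q)$, where $q-1\equiv2\pmod4$. For $\PSU_3(q)$, the integers $q-1$ and $(q+1)/\gcd(3,q+1)$ exceed one and their greatest common divisor divides two. One of them must therefore equal two, and $q\in\{3,5\}$.

Choose $\theta$ with $\theta^V=0$ as follows. Its degree is $q^2-q$ for $\PSU_3(q)$, and $(q-1)\sqrt{q/2}$ for $\Sz(q)$. For $\PSL_2(q)$ its degree is $(q-1)/2$ if $q\in\{7,11\}$, and $q-1$ otherwise.

By Lemma \ref{basic}(c), $[K:H]$ is a power of $p$, and $K$ meets every Sylow $p$-subgroup of $G$ nontrivially. These intersections are then the Sylow $p$-subgroups of $K$, and there are $|V|+1$ of them. Consequently
\begin{equation}\label{div}
p(|V|+1)\ \text{ divides }\ |K| .
\end{equation}

If $K=G$, Lemma \ref{gur} shows that $G=\PSL_2(q)$ with $q\in\{7,11\}$ and $[G:H]=q$. This action is doubly transitive, so $M$ is absolutely irreducible of degree $q-1$. This contradicts the choice of $\theta$.

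Thus $K$ is proper. We compare \eqref{div} with the lists of subgroups in \cite[II.8.27]{Hup}, \cite{Suz} and \cite{Atlas}. No proper subgroup of $\Sz(q)$ has order divisible by $q^2+1$. For the other groups, either $(G,K)$ is one of
$$(\PSU_3(3),\PSL_2(7)),\qquad(\PSU_3(5),\Alt_7),\qquad(\PSL_2(9),\Alt_5),$$
or $G=\PSL_2(q)$ with $q$ even and $K$ is dihedral of order $2(q+1)$. In the three displayed cases, $K$ has no proper subgroup of $p$-power index.

In the last case, $H$ is cyclic of order $q+1$. Each nontrivial linear character $\mu$ of $H$ defines an irreducible character $\theta_\mu$ of $G$ of degree $q-1$. It equals $-\mu-\bar\mu$ on $H\setminus\{1\}$ and $-1$ on involutions. As $U$ is the sign character of $K/H$, Frobenius reciprocity gives $\langle\theta_\mu,M\rangle_G=1$ for every such $\mu$.

Now $|T|=q-1$ is a prime power congruent to $7$ modulo $8$, so it is not a power of $3$. Hence $3$ divides $q+1$. The character $\theta_\mu$ is rational-valued when $\mu$ has order $3$, but not when $\mu$ has order $q+1\geqslant9$. These two constituents of $M$ are not conjugate, a contradiction.

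\subsection{Groups of Lie type of rank at least two}\label{high}
For a class function $\chi$ of a finite group, let $\|\chi\|$ be the average of $|\chi|$. If $\psi$ is an irreducible character of a subgroup, the formula for an induced character and the Cauchy--Schwarz inequality give
\begin{equation}\label{norm}
\|\Ind\psi\|\leqslant\|\psi\|\leqslant1 .
\end{equation}

Let $P\supset B$ be a minimal parabolic subgroup, and let $\sigma_P=\Ind_B^P1-1$. Its degree $\nu$ is a power of $p$. The permutation group $\bar P$ induced by $P$ on $P/B$ is doubly transitive. It is one of the following, in its natural action: $\PSL_2(\nu)$; $\PGL_2(\nu)$; $\PGU_3(q)$ with $\nu=q^3$, in the unitary groups of odd dimension; or $\Sz(q)$ with $\nu=q^2\geqslant64$, in ${}^2F_4(q)$.

\begin{lemm}\label{panel}
We have $\|\sigma_P\|>1/2$ unless $\bar P=\PSL_2(3)$. This exception occurs only if $G=\PSp_{2n}(3)$ and $P$ corresponds to the long simple root.
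\end{lemm}

\begin{proof}
Let $f(g)$ be the number of fixed points of $g\in\bar P$, and let $D\leqslant\bar P$ be the stabilizer of two points. The function $\sigma_P=f-1$ has average zero. Counting ordered pairs of distinct fixed points, we get
$$\|\sigma_P\|=\frac2{|\bar P|}\sum_{f(g)\geqslant2}\frac{f(g)(f(g)-1)}{f(g)}=\frac1{|D|}\sum_{t\in D}\frac2{f(t)} .$$
This exceeds $1/2$ if at least half of the elements of $D$ have exactly two fixed points.

For $\PSL_2(\nu)$, $\PGL_2(\nu)$ and $\Sz(q)$, all nontrivial elements of $D$ have exactly two fixed points. The group $D$ is trivial only for $\PSL_2(2)$, where $\|\sigma_P\|=2/3$, and for $\PSL_2(3)$.

For $\PGU_3(q)$ we have $D\cong\FF_{q^2}^\times$, and $f(t)=2$ whenever $t^{q+1}\ne1$. This suffices for $q\geqslant3$. For $q=2$, the values of $f$ on $D$ are $9,3,3$, so $\|\sigma_P\|=14/27$.

Finally, $\bar P=\PSL_2(3)$ means that the root subgroup defining $P$ has order three and is centralized by $T$. Let $\alpha$ be the corresponding simple root of the ambient root system. If $\langle\alpha,\beta^\vee\rangle$ is odd for some simple root $\beta$, then some element of $T$ inverts that root subgroup; in the twisted case this uses the surjectivity of the norm onto $\FF_3$. Such a $\beta$ exists unless $\alpha$ is the long simple root of a system of type $C_n$.
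\end{proof}

We take $\theta=\St$. Then every complex irreducible constituent $\psi$ of $U$ satisfies $\Ind_K^G\psi=a\,\St$ for some $a\geqslant1$. Comparing degrees, we see that the $p$-part of $|K|$ divides $\psi(1)$. So $\psi$ vanishes on nontrivial $p$-elements \cite[Theorem 8.17]{Isa}, and $U^Y\ne0$ for every $p$-subgroup $Y$ of $K$.

Let $P$ be any parabolic subgroup and $R=O_p(P)$. By Lemma \ref{basic}(d) and \eqref{hc},
\begin{equation}\label{local}
\Ind_{(K\cap P)R}^P(U^{K\cap R})\ \text{ is a nonzero multiple of }\ \St_{P/R}.
\end{equation}
For $P=B$ the action on this induced module is trivial, which forces
\begin{equation}\label{borel}
B=(K\cap B)V .
\end{equation}

Next let $P$ be a minimal parabolic subgroup with $\|\sigma_P\|>1/2$. By \eqref{local}, some irreducible character of $(K\cap P)R$ induces to $b\,\sigma_P$ with $b\geqslant1$, and \eqref{norm} gives $b=1$. The index of $(K\cap P)R$ in $P$ then divides $\nu$. It is thus coprime to the index $\nu+1$ of a Borel subgroup, and so
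\begin{equation}\label{trans}
K\cap P\ \text{ is transitive on the Borel subgroups contained in }P .
\end{equation}

If $G=\PSp_{2n}(3)$, where $n\geqslant3$ by our conventions, let $P_0\supset B$ be the stabilizer of a maximal totally isotropic subspace. Otherwise let $P_0=G$. Put $R_0=O_p(P_0)$ and $L=P_0/R_0$. Then $L$ is $\PGL_n(3)$ or $G$ respectively, and it has rank at least two.

By Lemma \ref{panel}, statement \eqref{trans} holds for every minimal parabolic subgroup contained in $P_0$. Any two Borel subgroups of $P_0$ are joined by a sequence in which consecutive terms lie in a common minimal parabolic subgroup of $P_0$. Hence $K\cap P_0$ is transitive on them, and \eqref{borel} gives $P_0=(K\cap P_0)V$.

The image of $K\cap P_0$ in $L$ therefore has $p$-power index, and Lemma \ref{gur} shows that it equals $L$. In the symplectic case, we apply that lemma to $\PSL_n(3)$, which has index at most two in $L$.

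Thus $L$ acts on the set $\Omega'$ of $(K\cap R_0)$-orbits in $\Omega$. By \eqref{local}, the permutation character is $1+m\,\St_L$ with $m\geqslant1$. So the action is transitive and nontrivial, $|\Omega'|\equiv1\pmod p$, and every nontrivial $p$-element of $L$ fixes exactly one point.

The Sylow subgroup $V/R_0$ fixes some $\omega\in\Omega'$. Let $P'$ be a minimal parabolic subgroup of $L$ containing $B/R_0$. As the rank is at least two, $O_p(P')\ne1$. Its only fixed point is $\omega$, so $P'$ fixes $\omega$. These subgroups $P'$ generate $L$, which contradicts transitivity.

\subsection{Sporadic groups and the Tits group}
Character degrees, conjugacy classes and maximal subgroups are taken from \cite{Atlas} and \cite[Chapter 5]{Wil}.

In the tables below, an entry $d$ in the column $\Theta$ means that $G$ has exactly one irreducible character of degree $d$. An entry $d+d$ means that it has exactly two, and that they are Galois conjugate. We let $\theta$ be such a character, $\Theta$ their sum, and $e\in\{1,2\}$ their number. Then $\Theta$ is integer-valued and $M$ affords a multiple of $\Theta$.

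In no case does $G$ have a subgroup of index $1+\Theta(1)$. Hence $K\ne G$, by Lemma \ref{basic}(f).

\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$G$&$\Theta$&$u,v$&$G$&$\Theta$&$u,v$\\ \hline
$M_{11}$&$45$&$8,11$&$Suz$&$780$&$7,11$\\
$M_{12}$&$45$&$2,11$&$Co_3$&$896+896$&$9,23$\\
$M_{22}$&$45+45$&$7,11$&$Co_2$&$275$&$9,23$\\
$M_{23}$&$45+45$&$7,23$&$He$&$1920$&$7,17$\\
$M_{24}$&$770+770$&$3,23$&$Ru$&$378+378$&$13,29$\\
$J_1$&$56+56$&$11,19$&$O'N$&$10944$&$11,31$\\
$J_2$&$36$&$5,7$&$Ly$&$2480+2480$&$37,67$\\
$J_3$&$324$&$17,19$&$Fi_{23}$&$30888$&$17,23$\\
$HS$&$896+896$&$5,11$&$Fi_{24}'$&$57477$&$13,29$\\
$McL$&$252$&$5,11$&&&\\ \hline
\end{tabular}
\end{center}

For each of these nineteen groups, $u$ and $v$ are element orders that are prime powers coprime to $\Theta(1)$. If the order of $g$ is a power of a prime $r$, then $\Theta(g)\equiv\Theta(1)\pmod r$. By Lemma \ref{basic}(a), $K$ therefore meets every class of elements of order $u$ or $v$.

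The only maximal subgroups having elements of both orders are $M_{11}$ and $\PSL_2(11)$ in $M_{12}$; $M_{23}$ and $\PSL_2(23)$ in $M_{24}$; and $M_{11}$ and $M_{22}$ in $HS$ and in $McL$. Each of them has a single class of elements of order $u$, while $G$ has at least two. This is a contradiction.

For the eight remaining groups we list the least index $\mu(G)$ of a proper subgroup.

\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$G$&$\Theta$&$\mu(G)$&$G$&$\Theta$&$\mu(G)$\\ \hline
${}^2F_4(2)'$&$26+26$&$1600$&$Th$&$248$&$143127000$\\
$Fi_{22}$&$78$&$3510$&$J_4$&$1333+1333$&$173067389$\\
$Co_1$&$276$&$98280$&$\mathbb B$&$4371$&$13571955000$\\
$HN$&$133+133$&$1140000$&$\mathbb M$&$196883$&$>10^{19}$\\ \hline
\end{tabular}
\end{center}

As $M$ is isomorphic to a left ideal of $\QQ[G]$, we have
$$[G:K]\,([K:H]-1)=\dim M\leqslant e\,\theta(1)^2 .$$
The right-hand side is less than $\mu(G)$ except for $Fi_{22}$, where it equals $6084$. The only proper subgroups of $Fi_{22}$ of index at most $6084$ are the groups $2\cdot\PSU_6(2)$, of index $3510$. The inequality then forces $[K:H]=2$, which is impossible because these groups are perfect. This completes the proof of Theorem \ref{simple}. \qed

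\end{document}
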